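\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Sums of two units: a short proof]{A short proof of the effective bound for integers that are sums of two units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. Visser and Ziegler proved that if a nonzero rational integer $n$ is the sum of two non-conjugate units $\eps,\delta$ of $K$, then $n$, $\eps$ and $\delta$ are effectively bounded in terms of $K$. We give a short proof with an explicit constant. The smallest conjugate of $\eps$ and the smallest conjugate of $\delta$ together produce one small linear form in logarithms, and Matveev's theorem is applied to it once.
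\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $D$ with unit group $\ord_K^*$, and consider the equation
\begin{equation}\label{eq:main}
 \eps+\delta=n,\qquad \eps,\delta\in\ord_K^*,\quad n\in\Z\setminus\{0\}.
\end{equation}
Write $N_K$ for the set of positive $n$ that occur. Tinkov\'a, Visser and Yatsyna \cite{TVY} showed that $N_K$ is finite precisely when $K$ has no real quadratic subfield. Their argument is ineffective. The purpose of this note is to give a short proof of the following effective result of Visser and Ziegler \cite[Theorem~1]{VZ}. Here $h$ is the absolute logarithmic Weil height, and two algebraic numbers are called conjugate if they have the same minimal polynomial over $\Q$.

\begin{theorem}\label{th:main}
Suppose that \eqref{eq:main} has no solution in which $\eps$ is irrational and $\delta$ is conjugate to $\eps$. Then every solution of \eqref{eq:main} satisfies
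\begin{equation}\label{eq:bound}
 \max\{\log|n|,h(\eps),h(\delta)\}\leq C,
\end{equation}
with a constant $C$ that can be computed effectively from $K$.
\end{theorem}

The proof supplies a value for $C$. Let $t$ be the unit rank of $K$. If $t=0$, then all units are roots of unity, so $|n|\leq 2$ and we can take $C=1$. From now on let $t\geq1$. Let $r$ be the number of roots of unity in $K$, let $\eta_1,\dots,\eta_t$ be fundamental units, and let $\sigma_1,\dots,\sigma_t\colon K\to\C$ be embeddings that define distinct archimedean places. The regulator does not vanish, so the matrix $R=(\log|\sigma_j(\eta_k)|)_{1\leq j,k\leq t}$ is invertible. Let $\lambda\geq1$ bound the absolute values of the entries of $R^{-1}$. With $d=D(D-1)$, put
\[
 A_k=\max_{\sigma\colon K\to\C}\max\bigl\{d\,h(\eta_k),\ \abs{\log\sigma(\eta_k)},\ 0.16\bigr\},
\]
where $\log$ is the principal branch. Then we may take
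\begin{equation}\label{eq:C}
 C=2M\log(2ME),\qquad M=2^{12t+26}\pi d^2\log(ed)\,(A_1\cdots A_t)^2,\qquad E=2erD^2\lambda .
\end{equation}
Note that $M>2^{26}$. The number $2M$ is the constant $C_4$ of \cite[Lemma~6]{VZ} for the field $K$. In the final bound of \cite{VZ} it is multiplied by a further factor depending on the regulator matrix, whereas in \eqref{eq:C} that matrix appears only under the logarithm.

Visser and Ziegler conjecture that, in any number field, an effective bound holds for all solutions other than pairs of conjugate real quadratic units. Our argument gives the following case of this conjecture with little extra work.

\begin{corollary}\label{cor:fields}
Suppose that every subfield of $K$ which has both a real embedding and a subfield of index $2$ is quadratic. Then every solution of \eqref{eq:main} either satisfies \eqref{eq:bound} or consists of two conjugate real quadratic units. This applies if $D$ is odd, if $K$ is primitive, if $K$ is totally complex of degree twice a prime, and if $K=\Q(\zeta_p)$ for a prime $p\equiv3\pmod 4$.
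\end{corollary}

\bigskip

Let us place the argument among earlier work. The proof in \cite{VZ} uses the matching method of Bajpai and Bennett \cite{BB}. It first shows that in each relation
\[
 \eps^{(i)}+\delta^{(i)}-\eps^{(j)}-\delta^{(j)}=0
\]
between conjugates, three of the four terms have comparable size. This takes three different linear forms in logarithms, according to which terms dominate. A second case analysis then chains such relations together until all conjugates of one unit are large, which contradicts the product formula. Ziegler \cite{Z} extends this method to $a\eps+b\delta=n$, and Premstaller, Vondru\v{s}ka and Ziegler \cite{PVZ} use matching for sums of three units in cyclic cubic fields. Both papers point to an earlier effective theorem of Brindza and Gy\H{o}ry \cite[Theorem~3]{BG}. According to \cite{Z}, it does not describe the exceptional solutions explicitly when $a=b=1$. We know that theorem only through these accounts and have not compared its proof with ours.

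The proof below needs neither case analysis. At the embedding where $\eps$ is smallest, $\delta$ is very close to $n$. At the embedding where $\delta$ is smallest, $\eps$ is very close to $n$. The quotient of these two approximations to $n$ is a unit which is too close to $1$, unless it equals $1$.

The ingredients have precedents. Comparing two solutions of one unit equation at a single place goes back at least to Evertse, Gy\H{o}ry, Stewart and Tijdeman \cite{EGST}. Closest to our argument is the work of Levesque and Waldschmidt on twisted Thue equations \cite[Sections~5 and~9]{LW1}. They single out the embeddings of least absolute value, and obtain a small linear form from two small conjugates of the \emph{same} number. We take one small conjugate of \emph{each} unit, and such a pair always exists. The use of complex conjugation in Corollary~\ref{cor:fields} is also theirs, and they treat totally complex fields effectively in \cite{LW2}.

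\bigskip

Section~\ref{sec:prelim} contains the standard facts on heights and linear forms in logarithms that we need. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:fields} in Section~\ref{sec:subfields}. Apart from Dirichlet's unit theorem, the only result we quote is Matveev's theorem.

\section{Preliminaries}\label{sec:prelim}

The height of a unit $u\in\ord_K^*$ is
\[
 h(u)=\frac1D\sum_\sigma\max\{0,\log|\sigma(u)|\},
\]
where $\sigma$ runs over the $D$ embeddings of $K$ into $\C$. Since $\sum_\sigma\log|\sigma(u)|=0$, the number $h(u)$ is also the average of the numbers $\max\{0,-\log|\sigma(u)|\}$, and $\min_\sigma|\sigma(u)|\leq1$. Hence
\begin{equation}\label{eq:heights}
 \sum_\sigma\bigl|\log|\sigma(u)|\bigr|=2Dh(u)
 \qquad\text{and}\qquad
 \min_\sigma|\sigma(u)|\leq e^{-h(u)}.
\end{equation}

\subsection{Linear forms in logarithms}
We use Matveev's theorem \cite[Corollary~2.3]{Matveev} in the following form.

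\begin{lemma}[Matveev]\label{lem:matveev}
Let $\alpha_1,\dots,\alpha_N$ be nonzero elements of a subfield of $\C$ of degree at most $d$ over $\Q$, with fixed nonzero logarithms $\log\alpha_j$. Let $a_j\geq\max\{d\,h(\alpha_j),\abs{\log\alpha_j},0.16\}$, and let $b_1,\dots,b_N$ be integers of absolute value at most $B$. If $\Lambda=b_1\log\alpha_1+\dots+b_N\log\alpha_N$ is not zero, then
\[
 \log|\Lambda|>-2^{6N+20}d^2\log(ed)\,a_1\cdots a_N\log(eB).
\]
\end{lemma}

The next lemma is the usual translation of this bound from exponents to heights. It does not involve equation \eqref{eq:main}.

\begin{lemma}\label{lem:units}
Let $H\geq1$, let $u,v\in\ord_K^*$ have height at most $H$, and let $\sigma,\tau$ be embeddings of $K$ with $\tau(u)\neq\sigma(v)$. Then the principal logarithm $\Lambda$ of $\tau(u)/\sigma(v)$ satisfies
\[
 \log|\Lambda|>-M\log(EH).
\]
\end{lemma}

\begin{proof}
Up to roots of unity, write $u=\prod_k\eta_k^{x_k}$ and $v=\prod_k\eta_k^{y_k}$. The vector $(x_k)_k$ equals $R^{-1}(\log|\sigma_j(u)|)_j$, and similarly for $v$. So by \eqref{eq:heights} all $|x_k|$ and $|y_k|$ are at most $X=2D\lambda H$. For some integer $m$ we have
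\[
 0\neq\Lambda=\sum_{k=1}^t x_k\log\tau(\eta_k)-\sum_{k=1}^t y_k\log\sigma(\eta_k)+m\cdot\frac{2\pi i}{r}.
\]
Imaginary parts give $|m|\leq r(1+2tX)/2\leq rDX$. The numbers $\tau(\eta_k)$, $\sigma(\eta_k)$ and $e^{2\pi i/r}$ lie in the field $\sigma(K)\tau(K)$, whose degree is at most $D(D-1)=d$. Now apply Lemma~\ref{lem:matveev} with $N=2t+1$, with $A_1,\dots,A_t,A_1,\dots,A_t,\pi$ as the $a_j$, and with $B=rDX$, so that $eB=EH$.
\end{proof}

\section{The two smallest conjugates}\label{sec:proof}

The following proposition holds for every number field $K$.

\begin{proposition}\label{prop:main}
Let $(\eps,\delta,n)$ be a solution of \eqref{eq:main}. Choose embeddings $\sigma$ and $\tau$ of $K$ for which $|\sigma(\eps)|$ and $|\tau(\delta)|$ are minimal. If $\sigma(\eps)\neq\tau(\delta)$, then \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
Put $H=\max\{\log|n|,h(\eps),h(\delta)\}$. As $C>2$, we may assume $H\geq2$. Every embedding $\rho$ satisfies $|\rho(\delta)|=|n-\rho(\eps)|\leq|2n|\max\{1,|\rho(\eps)|\}$. Hence $h(\delta)\leq h(\eps)+\log|2n|$, and therefore
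\[
 H\leq h(\eps)+\log|2n|.
\]
By symmetry, also $H\leq h(\delta)+\log|2n|$. In view of \eqref{eq:heights}, the two distinct numbers
\[
 a=\frac{\sigma(\eps)}{n}\qquad\text{and}\qquad b=\frac{\tau(\delta)}{n}
\]
thus have absolute value at most $2e^{-H}<1/2$. Applying $\tau$ and $\sigma$ to \eqref{eq:main}, we find
\[
 \frac{\tau(\eps)}{\sigma(\delta)}=\frac{1-b}{1-a}\neq1 .
\]
Since $\abs{\log(1-z)}\leq2|z|$ for $|z|\leq1/2$, the principal logarithm $\Lambda=\log(1-b)-\log(1-a)$ of this quotient satisfies $|\Lambda|\leq8e^{-H}$. Lemma~\ref{lem:units} now yields
\[
 H<\log8+M\log(EH).
\]

This already bounds $H$ effectively. To reach the value \eqref{eq:C}, use $\log z\leq z-1$ with $z=H/(2M)$. It gives $M\log(EH)\leq M\log(2ME)+H/2-M$. As $M>\log 8$, we obtain $H<2M\log(2ME)=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\eps$ is rational, then $\eps=\delta=\pm1$ and $n=\pm2$, so \eqref{eq:bound} holds. Otherwise $\delta$ is not conjugate to $\eps$, by hypothesis. Then $\sigma(\eps)\neq\tau(\delta)$ for all embeddings $\sigma,\tau$, and Proposition~\ref{prop:main} applies.
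\end{proof}

\section{Restricting subfields}\label{sec:subfields}

Proposition~\ref{prop:main} also constrains the field generated by a large solution.

\begin{lemma}\label{lem:subfield}
If a solution of \eqref{eq:main} violates \eqref{eq:bound}, then $L=\Q(\eps)$ has a real embedding, and it has an automorphism of order $2$ that exchanges $\eps$ and $\delta$.
\end{lemma}

\begin{proof}
Take $\sigma,\tau$ as in Proposition~\ref{prop:main}. The complex conjugate $\bar\sigma$ is an equally good choice for $\sigma$, so the proposition gives
\[
 \sigma(\eps)=\tau(\delta)=\overline{\sigma(\eps)}.
\]
Thus $\sigma$ is real on $L$, and $\delta=n-\eps\in L$ is conjugate to $\eps$. The automorphism of $L$ that sends $\eps$ to $n-\eps$ is its own inverse. It is not the identity, because $\eps$ is irrational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Suppose that a solution violates \eqref{eq:bound}. The automorphism in Lemma~\ref{lem:subfield} fixes a subfield of index $2$ in $L$. By hypothesis $L$ is then real quadratic, and $\delta$ is the conjugate of $\eps$.

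It remains to check the hypothesis for the listed fields. It is immediate if $D$ is odd or $K$ is primitive. If $K$ is totally complex of degree $2p$ with $p$ prime, then a subfield with a real embedding is proper, so its degree is $2$ or odd. If $K=\Q(\zeta_p)$ with $p\equiv3\pmod4$, then such a subfield lies in $\Q(\zeta_p+\zeta_p^{-1})$, which has odd degree.
\end{proof}

\noindent\textbf{Example.} Newman \cite[p.~89]{Newman} asked for the set $N_K$ when $K=\Q(\zeta_p)$. For odd $p$ the hypothesis of Theorem~\ref{th:main} fails in this field, since the conjugate units $1/(1+\zeta_p)$ and $1/(1+\zeta_p^{-1})$ have sum $1$. If $p\equiv3\pmod 4$, however, $K$ has no real quadratic subfield. Corollary~\ref{cor:fields} then bounds all solutions, and $N_K$ can be computed by listing the units of height at most $C$.

\medskip

We do not prove the conjecture of Visser and Ziegler in general. For $K=\Q(\sqrt2,\sqrt3)$ it would bound the units $x+y\sqrt2+z\sqrt3$ with $x,y,z\in\Z\setminus\{0\}$, because such a unit and its conjugate $x-y\sqrt2-z\sqrt3$ have sum $2x$. The corresponding norm form equation is singled out in \cite[Section~3]{BB} as one that present effective methods do not reach.

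\end{document}
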